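# Universal extension operators exist exactly on two-sided corkscrew sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Yao constructed a pointwise (Seeley-type) extension operator for the half-space that is bounded on Lebesgue, Sobolev, Besov, Triebel–Lizorkin and Morrey-type spaces of all orders. We construct such an operator for every open set satisfying the interior and exterior corkscrew conditions. We also prove that no other open set has a universal extension operator of any form.

## 1. Introduction

Let $\emptyset\ne\Omega\subsetneq\mathbb R^n$ be open. It need not be bounded or connected. Put
$$\Gamma=\partial\Omega,\qquad \Omega_+=\Omega,\qquad \Omega_-=\mathbb R^n\setminus\overline\Omega,\qquad d(x)=\operatorname{dist}(x,\Gamma).$$
For a function space $X$ on $\mathbb R^n$, let $X(\Omega)$ be the space of restrictions, with the quotient topology. An *extension operator* is a linear map $E$ with $(Ef)|_\Omega=f$. It is *bounded on $X$* if $E:X(\Omega)\to X$ is continuous. It is *universal* if it is bounded on all $B^s_{pq}$ and $F^s_{pq}$ with $s\in\mathbb R$ and $0<p,q\le\infty$.

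The spaces on $\mathbb R^n$ are those of [LY]. In particular, $W^{-k,p}$ consists of the sums $\sum_{|\alpha|\le k}\partial^\alpha g_\alpha$ with $g_\alpha\in L^p$. Functions in $C^k$ have bounded, uniformly continuous derivatives up to order $k$. The scales $B^{s,\tau}_{pq}$ and $F^{s,\tau}_{pq}$ contain the classical spaces ($\tau=0$), the Hölder spaces, and $F^s_{\infty q}=F^{s,1/q}_{qq}$. The Besov–Morrey spaces are written $N^{s,\tau}_{pq}$.

### Previous results

- Lu and Yao [LY], extending Seeley [Se], treat the half-space and bounded smooth domains. Their operator is a sum of point evaluations. It is bounded on $W^{k,p}$ ($k\in\mathbb Z$, $0<p\le\infty$), on $C^k$, and on the full scales $B^{s,\tau}_{pq},F^{s,\tau}_{pq},N^{s,\tau}_{pq}$.
- Rychkov [Ry] constructed a universal operator for Lipschitz domains. Morrey versions are in [ZHS, GHS]. This operator is built from convolutions and does not act on $L^p$ for $p<1$. Its boundedness on $W^{k,1}$, $W^{k,\infty}$ and $C^k$ is recorded as unknown in [LY].
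- One operator serves all $W^{k,p}$ with $k\ge0$, $p\ge1$ on Lipschitz domains (Stein [St]) and on Jones's locally uniform domains (Rogers [Ro]). Frerick, Jordá and Wengenroth [FJW] characterized the compact sets with one extension operator for Whitney jets of all orders. These results do not cover negative smoothness.
- Triebel [Tr, Chapter 4] constructed extension operators on "thick" domains, which are defined by conditions close to (C) below. Each of these operators serves a restricted range of parameters.

To my knowledge, neither a geometric characterization of universal extendability nor a universal operator for a domain such as the Koch snowflake was known.

### New results

The *two-sided corkscrew condition* is:

> **(C)** There is $\kappa\in(0,1)$ such that, for all $z\in\Gamma$ and $0<R\le1$, each of the two sets $B(z,R)\cap\Omega_\pm$ contains an open ball of radius $\kappa R$.

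**Theorem 1.** The following are equivalent.

(a) $\Omega$ satisfies (C).

(b) $\Omega$ has a universal extension operator.

(c) For some $s>n/2$, one extension operator is bounded on both $H^s$ and $H^{-s}$.

Following [Jo], call $\Omega_\pm$ *locally uniform* if there are $\varepsilon,\delta\in(0,1]$ with the following property. Any distinct $y,y'\in\Omega_\pm$ with $|y-y'|<\delta$ are joined in $\Omega_\pm$ by a curve of length at most $|y-y'|/\varepsilon$, on which $d(\xi)\ge\varepsilon|\xi-y||\xi-y'|/|y-y'|$.

**Theorem 2.** Assume (C). There is an extension operator $E:\mathcal S'(\Omega)\to\mathcal S'$, given on Lebesgue spaces by
$$Ef(x)=\sum_{j\ge0}\sum_{v\in\mathbb Z^n}w_{j,v}(x)f(x+2^{-j}v),\qquad x\in\Omega_-,$$
where $w_{j,v}$ is smooth and vanishes unless $x+2^{-j}v\in\Omega$. It is bounded on all of the following spaces:

1. $\mathcal S'$, and $L^p$ for $0<p\le\infty$;
2. $B^{s,\tau}_{pq}$, $F^{s,\tau}_{pq}$, $N^{s,\tau}_{pq}$ for $s\in\mathbb R$, $0<p,q\le\infty$, $0\le\tau\le1/p$ (with $p<\infty$ for $F^{s,\tau}_{pq}$), and hence $W^{k,p}$ for $k\in\mathbb Z$, $1<p<\infty$;
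3. $W^{k,\infty}$, $C^k$ and $W^{-k,1}$ for $k\ge0$;
4. $W^{k,1}$ for $k\ge1$ if $\Omega_+$ is locally uniform, and $W^{-k,\infty}$ for $k\ge1$ if $\Omega_-$ is locally uniform.

All four parts apply to bounded and special Lipschitz domains and to the Koch snowflake. There the restriction spaces $W^{k,p}(\Omega)$, $p\ge1$, are the usual intrinsic ones [St, Jo]. Theorem 2 is new even for Lipschitz domains: one operator has the bounds of both Stein's and Rychkov's, and also acts on $W^{-k,1}$, $W^{-k,\infty}$ and $L^p$ with $p<1$.

The only spaces of [LY] not covered are $W^{k,p}$ with $p<1$ and $k\ne0$. Section 8 shows that this family cannot be added under (C). It also shows that the hypotheses in part 4 cannot simply be dropped, and that the threshold $n/2$ in Theorem 1 is sharp.

**Method.** We write the operator as a sum of pieces, one for each scale, such that each piece and its transpose annihilate polynomials. This is the counterpart of the two-sided moment conditions in [LY] and [Ry]. The sum also telescopes to a pointwise formula, which gives the Lebesgue and endpoint bounds.

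We write $\langle v\rangle=1+|v|$, and $T^*$ for the transpose under the bilinear pairing. Implied constants may depend on $\Omega$, on the space, and on decay exponents such as $N$, but never on scales, cubes, $v$ or $f$. Sections 2–6 assume (C). By the Lebesgue density theorem, (C) implies $|\Gamma|=0$.

## 2. A discrete moment lemma

Extension by kernels that reproduce all polynomials goes back to [Se, St], and to [Ro, FJW] for rough sets. We need a version supported on a lattice. Set
$$c=\frac{\kappa}{8\sqrt n},\qquad \Lambda=(4e/c)^n,\qquad R_m=3c^{-1}(2\Lambda)^m.$$

**Lemma 3.** Let $M\ge0$, and let $B_m=B(y_m,\kappa R_m/2)\subset B(0,R_m)$ for $0\le m\le M$. There is $\mu:\mathbb Z^n\to\mathbb R$, supported in $\bigcup_m B_m$, such that
$$\sum_v\mu(v)\pi(v)=\pi(0)$$
for all polynomials $\pi$ of degree at most $M$, and $|\mu(v)|\le C_N\langle v\rangle^{-N}$ for all $N$. The constants $C_N$ depend only on $n,\kappa,N$.

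*Proof.* Take a lattice point $g_m$ nearest to $y_m$, and put $h_m=\lceil cR_m/(m+1)\rceil$. Since $cR_m\ge m+1$, the grid $Z_m=g_m+h_m\{0,\dots,m\}^n$ lies within $3\sqrt n\,cR_m$ of $y_m$. So $Z_m\subset B_m$.

Write the tensor-product Lagrange polynomials of $Z_m$ as $\ell_g(x)=\sum_\alpha c_{g,\alpha}(x/R_m)^\alpha$, for $g\in Z_m$. In each variable $x_i/R_m$ the nodes lie in $[-1,1]$ and have spacing at least $c/(m+1)$. Using $(m+1)^m/m!\le e^m$, we get
$$\sum_{g,\alpha}|c_{g,\alpha}|\le\Big(\sum_{a=0}^m\frac{2^m((m+1)/c)^m}{a!\,(m-a)!}\Big)^n\le\Lambda^m.$$

Define measures recursively by
$$\rho_{-1}=\delta_0,\qquad \sigma_m=\sum_{g\in Z_m}\rho_{m-1}(\ell_g)\,\delta_g,\qquad \rho_m=\rho_{m-1}-\sigma_m.$$
Then $\rho_m$ is supported in $B(0,R_m)$ and annihilates polynomials of degree at most $m$.

Put $u_m=\int(|x|/R_m)^m\,d|\rho_{m-1}|$, so that $u_0=1$. Only monomials with $|\alpha|\ge m$ contribute to $\rho_{m-1}(\ell_g)$. Hence $\|\sigma_m\|\le\Lambda^mu_m$ in total variation. Also
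$$u_{m+1}\le(2\Lambda)^{-m-1}(u_m+\|\sigma_m\|),$$
so $\Lambda^{m+1}u_{m+1}\le2^{-m}\Lambda^mu_m$. Therefore $\|\sigma_m\|\le2^{-m(m-1)/2}$.

Take $\mu=\sum_{m\le M}\sigma_m=\delta_0-\rho_M$. It has the required moments, and
$$\sum_v|\mu(v)|\langle v\rangle^N\le\sum_{m\ge0}2^{-m(m-1)/2}(1+R_m)^N<\infty.\qquad\square$$

## 3. The operator

### Shift families

A *shift family* is a sequence of operators
$$T_jf(x)=\sum_{v\in\mathbb Z^n}t_{j,v}(x)f(x+2^{-j}v),$$
each a finite sum, whose smooth coefficients satisfy
$$|\partial^\alpha t_{j,v}|\le C_{\alpha,N}2^{j|\alpha|}\langle v\rangle^{-N}\quad\text{for all }\alpha,N.$$
Sums, products $(S_jT_j)_j$, transposes $(T_j^*)_j$ and reindexings $(T_{j-1})_j$ of shift families are shift families. A family is *cancelling* if, for each $N$, the operators $T_j$ annihilate all polynomials of degree at most $N$ once $j$ is large.

We say that $T_j$ *writes to* $Y$ if $\operatorname{supp}t_{j,v}\subset Y$ for all $v$. It *reads from* $Y$ if $\operatorname{supp}t_{j,v}+2^{-j}v\subset Y$ for all $v$. Transposition exchanges these notions. The product $S_jT_j$ writes where $S_j$ writes and reads where $T_j$ reads.

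For $m\ge0$ and $y\in\mathbb R^n$, define
$$\|f\|_{m,y,N}=\max_{|\alpha|\le N}\sup_x\,2^{-m|\alpha|}(1+2^m|x-y|)^N|\partial^\alpha f(x)|.$$

**Lemma 4.** For a shift family and $0\le m\le j$,
$$\|T_jf\|_{m,y,N}\lesssim2^{N(j-m)}\|f\|_{m,y,N}.$$
If the family is cancelling, then also
$$\|T_jf\|_{m,y,N}\lesssim2^{m-j}\|f\|_{m,y,N+1}.$$

*Proof.* Along the segment from $x$ to $x+2^{-j}v$, the weight $1+2^m|\cdot-y|$ changes by at most a factor $\langle v\rangle$. Leibniz's rule then gives the first bound. That bound implies the second for any fixed finite set of $j$.

For large $j$, we may compute $\partial^\alpha T_jf(x)$ with $f-\pi$ in place of $f$, where $\pi$ is the Taylor polynomial of $f$ of degree $N$ at $x$. For $|\beta|\le N$,
$$|\partial^\beta(f-\pi)(x+2^{-j}v)|\lesssim2^{j|\beta|}2^{(m-j)(N+1)}\frac{\langle v\rangle^{2N+1}}{(1+2^m|x-y|)^{N}}\|f\|_{m,y,N+1}.$$
Apply Leibniz's rule, and note that $2^{j|\alpha|}2^{(m-j)(N+1)}\le2^{m|\alpha|}2^{m-j}$ for $|\alpha|\le N$. $\square$

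### Reproducing polynomials from either side

Let $r_j=2\sqrt n\,2^{-j}$, and define the closed sets $\Omega^j_\pm=\{x\in\Omega_\pm:d(x)\ge r_j\}$. Fix $j_0$ with $2^{j_0}\ge R_0$. For $j\ge j_0$ put $M_j=\max\{m:R_m\le2^j\}$. Then $M_j$ increases to $\infty$.

Fix $0\le\zeta\in C_c^\infty((-1,1)^n)$ with $\sum_{u\in\mathbb Z^n}\zeta(\cdot-u)=1$, and put $\zeta_{j,u}(x)=\zeta(2^jx-u)$.

**Lemma 5.** There are shift families $(P_j^\pm)_{j\ge j_0}$, with all shifts of length at most $1$, such that $P_j^\pm$ reads from $\Omega_\pm^j$, and
$$P_j^\pm\pi=\pi\ \text{ on }\{d\le4r_j\}\qquad\text{whenever }\deg\pi\le M_j.$$

*Proof.* Consider those $u$ for which $\operatorname{supp}\zeta_{j,u}$ meets $\{d\le4r_j\}$. This support then lies within $5r_j$ of some $z\in\Gamma$. For each $m\le M_j$, (C) gives a point $y_m$ with
$$z+2^{-j}B(y_m,\kappa R_m)\subset\Omega_\pm\cap B(z,2^{-j}R_m).$$
Let $\mu^\pm_{j,u}$ be given by Lemma 3 for these points. Summing over these $u$, set
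$$P_j^\pm f(x)=\sum_u\zeta_{j,u}(x)\sum_v\mu^\pm_{j,u}(v)f(x+2^{-j}v).$$
Lemma 3 gives the coefficient bounds and the reproducing property, and $|v|\le 2^j$ in every nonzero term. Finally, $6r_j\le2^{-j}\kappa R_m/2$ for all $m$. So $B(x+2^{-j}v,r_j)\subset\Omega_\pm$ whenever $x\in\operatorname{supp}\zeta_{j,u}$ and $\mu^\pm_{j,u}(v)\neq0$. $\square$

### The construction

Mollifying the indicator of $\{d\le3r_j/2\}$ gives smooth cutoffs $0\le\eta_j\le1$ with
$$\eta_j=1\text{ on }\{d\le r_j\},\qquad\operatorname{supp}\eta_j\subset\{d\le2r_j\},\qquad|\partial^\alpha\eta_j|\lesssim2^{j|\alpha|}.$$
The functions $\Delta_j^\pm=1_{\Omega_\pm}(\eta_{j-1}-\eta_j)$ are smooth and supported in $\Omega_\pm^j\cap\{d\le4r_j\}$. Define the following shift families, the first for $j\ge j_0$ and the others for $j>j_0$:
$$
\begin{aligned}
A_j&=1_\Omega(1-\eta_j)+\eta_jP_j^+,\\
G_j&=\Delta_j^+(I-P_{j-1}^+)+\eta_j(P_j^+-P_{j-1}^+),\\
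E_j&=\big(I-(P_j^-)^*\big)G_j,\\
W_j&=\Delta_j^-P_{j-1}^+-(P_j^-)^*G_j.
\end{aligned}
$$
All four read from $\Omega_+^j$ and use shifts of length at most $2$. The operator $W_j$ writes to $\Omega_-^j$.

The operator $G_j$ writes to $\{d\le4r_j\}$. By Lemma 5 it annihilates polynomials of degree at most $M_{j-1}$. Since $E_j^*=G_j^*(I-P_j^-)$, a second use of Lemma 5 gives
$$E_j\pi=E_j^*\pi=0\qquad(\deg\pi\le M_{j-1}).\tag{1}$$

Expanding shows that $A_j-A_{j-1}=G_j-\Delta_j^-P_{j-1}^+$. Thus $E_j=A_j-A_{j-1}+W_j$, and
$$\mathcal E_J:=A_{j_0}+\sum_{j_0<j\le J}E_j=A_J+\sum_{j_0<j\le J}W_j.\tag{2}$$

By (1) and Lemma 4 with $m=0$, both $\mathcal E_J$ and $\mathcal E_J^*$ converge to continuous operators on $\mathcal S$. Hence $\mathcal E=\lim_J\mathcal E_J$ is continuous on both $\mathcal S$ and $\mathcal S'$.

If $f\in\mathcal S'$ vanishes on $\Omega$, then $\mathcal E_Jf=0$, because $\mathcal E_J$ reads from a closed subset of $\Omega$. By (2), $\mathcal E_Jf=f$ on $\Omega\cap\{d>2r_J\}$ for every $f$. Therefore
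$$E(f|_\Omega):=\mathcal Ef$$
is a well-defined continuous extension operator on $\mathcal S'(\Omega)$. To show that $E$ is bounded on $X$, it suffices to show that $\mathcal E:X\to X$ is bounded.

## 4. Lebesgue spaces

Let $w_{j,v}$ be the coefficients of $W_j$, with $w_{j,v}=0$ for $j\le j_0$. They are supported in
$$S_{j,v}=\{x\in\Omega_-^j:\ x+2^{-j}v\in\Omega_+^j\}.$$
For $x\in S_{j,v}$, the segment from $x$ to $x+2^{-j}v$ meets $\Gamma$. Hence
$$r_j\le d(x)\le2^{-j}|v|,\qquad r_j\le d(x+2^{-j}v)\le2^{-j}|v|.\tag{3}$$

Let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$. Write $\ell(Q)$ for the side of $Q$ and $x_Q$ for its lower corner. For fixed $v$, put
$$\mathcal R_v=\bigcup_{j>j_0}\{R\in\mathcal D_j:R\cap S_{j,v}\ne\emptyset\},\qquad h_R=\ell(R)v.$$
By (3), for $R\in\mathcal R_v$ we have $\sqrt n\,\ell(R)\le d\le(|v|+\sqrt n)\ell(R)$ on both $R$ and $R+h_R$. So each of the families $(R)_{R\in\mathcal R_v}$ and $(R+h_R)_{R\in\mathcal R_v}$ has overlap at most $K=2\langle v\rangle$.

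For $g\ge0$, define $V_vg=\sum_{R\in\mathcal R_v}1_R\,g(\cdot+h_R)$. For $p<\infty$ we have $(V_vg)^p\le K^p\sum_R1_R\,g(\cdot+h_R)^p$. Integrating gives
$$\|V_vg\|_p\le K^{1+1/p}\|g\|_p,\tag{4}$$
which clearly holds for $p=\infty$ too. For every $N$,
$$\sum_{j,v}|w_{j,v}f(\cdot+2^{-j}v)|\lesssim\sum_v\langle v\rangle^{-N}V_v|f|.$$
So the series $Wf=\sum_jW_jf$ converges absolutely almost everywhere, and $W$ is bounded on $L^p$ for $0<p\le\infty$.

For $f\in L^p$ with $1\le p\le\infty$, we claim that $\eta_JP_J^+f\to0$ in $\mathcal S'$. If $p>1$, this follows from Hölder's inequality, $\|P_J^+f\|_p\lesssim\|f\|_p$ and $|\Gamma|=0$. If $p=1$, dominated convergence gives
$$\|\eta_JP_J^+f\|_1\lesssim\sum_v\langle v\rangle^{-n-1}\int_{\{d\le2r_J+2^{-J}|v|\}}|f|\longrightarrow0.$$
Letting $J\to\infty$ in (2), we obtain
$$\mathcal Ef=1_\Omega f+Wf.\tag{5}$$
For $p<1$, formula (5) is the definition of $\mathcal E$ on $L^p$. This proves the formula in Theorem 2 and part 1.

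## 5. Besov, Triebel–Lizorkin and Morrey-type spaces

### Known facts

Fix $X=B^{s,\tau}_{pq}$ or $X=F^{s,\tau}_{pq}$. For a sequence $t$ indexed by $\mathcal D=\bigcup_{i\ge0}\mathcal D_i$, put
$$t^{(i)}=2^{i(s+n/2)}\sum_{Q\in\mathcal D_i}|t_Q|1_Q.$$
Let $\|t\|_0$ be the quasi-norm of $(t^{(i)})_{i\ge0}$ in $\ell^q(L^p)$ in the $B$ case, and in $L^p(\ell^q)$ in the $F$ case. Set
$$\|t\|_\tau=\sup_P|P|^{-\tau}\big\|t|_P\big\|_0.$$
Here $P$ runs over dyadic cubes of all sizes, and $t|_P$ keeps only the entries with $Q\subset P$.

We use two results from [YSY, Theorems 2.1 and 3.1]. For the classical spaces they are due to Frazier and Jawerth [FJ].

**The $\varphi$-transform.** There are real $\Phi,\varphi\in\mathcal S$, with all moments of $\varphi$ zero, with the following property. Put $\varphi_Q=\Phi(\cdot-x_Q)$ for $Q\in\mathcal D_0$, and $\varphi_Q=2^{in/2}\varphi(2^i(\cdot-x_Q))$ for $Q\in\mathcal D_i$, $i\ge1$. Then every $f\in\mathcal S'$ satisfies
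$$f=\sum_Q\langle f,\varphi_Q\rangle\varphi_Q\ \text{ in }\mathcal S',\qquad \|f\|_X\approx\big\|(\langle f,\varphi_Q\rangle)_Q\big\|_\tau.$$

**Almost diagonal matrices.** If $N$ is large enough, depending on $X$, the matrix
$$\omega_{Q,Q'}=2^{-N|i-i'|}\big(1+2^{\min(i,i')}|x_Q-x_{Q'}|\big)^{-N},\qquad Q\in\mathcal D_i,\ Q'\in\mathcal D_{i'},$$
is bounded for $\|\cdot\|_\tau$. Fix such an integer $N$.

### Piecewise translations of sequences

The operator $\mathcal E$ moves singularities, so its matrix is not almost diagonal. We account for this using the operators
$$(U_vt)_D=\sum_{R\in\mathcal R_v,\ R\supset D}t_{D+h_R},\qquad D\in\mathcal D.$$
Note that $D+h_R$ is a dyadic cube whenever $D\subset R$.

**Lemma 6.** $\|U_vt\|_\tau\lesssim\langle v\rangle^C\|t\|_\tau$, with $C=C(n,p,q)$.

*Proof.* We have $(U_vt)^{(i)}\le V_v(t^{(i)})$. At each point $V_v$ has at most $K$ terms, so
$$\big\|(V_vt^{(i)})_i\big\|_{\ell^q}\le K^{1/q}\,V_v\big(\|(t^{(i)})_i\|_{\ell^q}\big)$$
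pointwise. With (4), this gives $\|U_vt\|_0\le K^{1+1/p+1/q}\|t\|_0$ in both the $B$ and $F$ cases.

Now fix a dyadic cube $P$, and let $D\subset P\cap R$ with $R\in\mathcal R_v$. If $R\supset P$, then $D+h_R$ lies in the dyadic cube $P+h_R$, and there are at most $K$ such $R$. Otherwise $R\subset P$, and $D+h_R$ lies within $|v|\ell(P)$ of $P$.

Thus $(U_vt)|_P$ depends only on the restrictions $t|_{P'}$ to $O(\langle v\rangle^n)$ dyadic cubes $P'$ of the same size as $P$. Apply the bound for $\|\cdot\|_0$ to the sum of these restrictions. $\square$

### The matrix of $\mathcal E$

**Lemma 7.** For every $N'$,
$$|\langle\mathcal E\varphi_{Q'},\varphi_Q\rangle|\lesssim\omega_{Q,Q'}+\sum_v\langle v\rangle^{-N'}(\omega U_v\omega)_{Q,Q'}.$$

*Proof.* For $Q\in\mathcal D_i$ and $0\le m\le i$, we have
$$|\langle g,\varphi_Q\rangle|\lesssim2^{-in/2}2^{-N(i-m)}(1+2^m|x_Q-y|)^{-N}\|g\|_{m,y,N}.\tag{6}$$
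This is immediate if $i=m$. If $i>m$, subtract from $g$ its Taylor polynomial of degree $N-1$ at $x_Q$, using the vanishing moments of $\varphi$.

Let $Q\in\mathcal D_i$ and $Q'\in\mathcal D_{i'}$. Put $m=\min(i,i')$ and $J=\max(m,j_0)$. By (2),
$$\mathcal E=H+\sum_{j_0<j\le m}W_j,\qquad H=A_J+\sum_{j>J}E_j.$$

*The term $H$.* Suppose $m=i'$. Since $J-m\le j_0$, Lemma 4 gives $\|H\varphi_{Q'}\|_{m,x_{Q'},N}\lesssim2^{mn/2}$. Then (6) gives $|\langle H\varphi_{Q'},\varphi_Q\rangle|\lesssim\omega_{Q,Q'}$. If $m=i$, apply the same argument to $H^*\varphi_Q$. This is allowed because $(E_j^*)$ is also cancelling.

*The terms $W_j$.* Fix $j\le m$ and $v$, and put $h=2^{-j}v$. Split $w_{j,v}=\sum_ub_u$, where $b_u=\zeta_{m,u}w_{j,v}$. For each $b_u\ne0$ choose $D\in\mathcal D_m$ meeting its support. Each $D$ is chosen a bounded number of times, and its ancestor in $\mathcal D_j$ belongs to $\mathcal R_v$.

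If $m=i'$, then, because $j\le m$,
$$\|b_u\varphi_{Q'}(\cdot+h)\|_{m,x_D,N}\lesssim\langle v\rangle^{-N'}2^{mn/2}\omega_{D+h,Q'}.$$
If $m=i$, then similarly
$$\|(b_u\varphi_Q)(\cdot-h)\|_{m,x_D+h,N}\lesssim\langle v\rangle^{-N'}2^{mn/2}\omega_{Q,D}.$$
In either case (6) yields
$$\Big|\int b_u(x)\varphi_{Q'}(x+h)\varphi_Q(x)\,dx\Big|\lesssim\langle v\rangle^{-N'}\omega_{Q,D}\,\omega_{D+h,Q'}.$$
The sum over $u$ and $j\le m$ is at most a constant times $\langle v\rangle^{-N'}(\omega U_v\omega)_{Q,Q'}$. $\square$

Let $f\in X$ and $t_Q=|\langle f,\varphi_Q\rangle|$. Pairing the expansion of $f$ with $\mathcal E^*\varphi_Q\in\mathcal S$ and using Lemma 7 gives
$$|\langle\mathcal Ef,\varphi_Q\rangle|\lesssim(\omega t)_Q+\sum_v\langle v\rangle^{-N'}(\omega U_v\omega t)_Q.$$
The functional $\|\cdot\|_\tau^{\min(1,p,q)}$ is monotone and countably subadditive. Taking $N'$ large and using Lemma 6, we get $\|\mathcal Ef\|_X\lesssim\|f\|_X$.

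Finally, we have the known identities
$$N^{s,\tau}_{pq}=(F^{s-1,\tau}_{pp},F^{s+1,\tau}_{pp})_{1/2,q}\quad(\tau<1/p),\qquad N^{s,1/p}_{pq}=B^s_{\infty q};$$
see [LY, Sections 2 and 4] and the references there. Also $W^{k,p}=F^k_{p2}$ for $1<p<\infty$. This proves part 2 of Theorem 2.

## 6. Endpoint Sobolev spaces

Let $f\in\mathcal S$ and $W^*=\sum_jW_j^*$. By (5) and its transpose, off $\Gamma$ we have
$$\mathcal Ef=1_\Omega f+Wf,\qquad \mathcal E^*f=1_\Omega f+W^*f.\tag{7}$$
These series can be differentiated termwise off $\Gamma$, because by (3) only terms with $2^j\le|v|/d(x)$ occur at $x$.

Fix $k\ge1$, and fix $J$ with $M_J\ge k$. Let $\deg\pi<k$. By (1), $E_j\pi=E_j^*\pi=0$ for $j>J$. By (2), $\mathcal E_J\pi=\pi$ and $\mathcal E_J^*\pi=0$ on $\{d<r_J\}$. All shifts have length at most $2$, so (7) applies to polynomials as well. Hence
$$W\pi=\pi\ \text{ on }\Omega_-\cap\{d<r_J\},\qquad -W^*\pi=\pi\ \text{ on }\Omega_+\cap\{d<r_J\}.\tag{8}$$

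**Proposition 8.** For $f\in\mathcal S$,
$$\|\nabla^kWf\|_{L^\infty(\Omega_-)}\lesssim\|f\|_{W^{k,\infty}}.$$
If $\Omega_+$ is locally uniform, then also
$$\|\nabla^kWf\|_{L^1(\Omega_-)}\lesssim\|f\|_{W^{k,1}}.$$
The same statements hold for $W^*$ with $\Omega_+$ and $\Omega_-$ exchanged.

*Proof.* We use only (C), (8), and the fact that $(W_j)$ is a shift family reading from $\Omega_+^j$ and writing to $\Omega_-^j$. The family $(-W_j^*)$ has the same properties with the two sides exchanged. So it suffices to treat $W$.

For $x\in\Omega_-$ and every $N$, Leibniz's rule gives
$$|\nabla^kWf(x)|\lesssim\sum_{j,v}\langle v\rangle^{-N}1_{S_{j,v}}(x)\sum_{l\le k}2^{j(k-l)}|\nabla^l(f-\pi)(x+2^{-j}v)|.\tag{9}$$
Here we may always take $\pi=0$. If $d(x)<r_J$, then by (8) we may take any $\pi$ of degree less than $k$. Put $g=\sum_{l\le k}|\nabla^lf|$.

*Away from $\Gamma$.* If $d(x)\ge r_J$, take $\pi=0$. Then $2^j\lesssim|v|$ in (9), so (9) is at most a constant times $\sum_v\langle v\rangle^{k-N}V_vg(x)$. By (4), both estimates hold on this region.

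*Near $\Gamma$, $p=\infty$.* Take $\pi$ to be the Taylor polynomial of $f$ at $x$ of degree $k-1$. The inner sum in (9) is then $O(\langle v\rangle^k\|\nabla^kf\|_\infty)$. Since $\sum_j1_{S_{j,v}}\le2\langle v\rangle$, the estimate follows.

*Near $\Gamma$, $p=1$.* Partition $\Omega_-\cap\{d<r_J\}$ into the sets
$$Y_D=D\cap\Omega_-\cap\{r_i\le d<2r_i\},\qquad D\in\mathcal D_i,\ i>J.$$
For nonempty $Y_D$, write $r=r_i$ and choose $z_D\in\Gamma$ with $D\subset B(z_D,3r)$. For $\lambda\ge1$, put
$$X_D(\lambda)=\{y\in\Omega:\ |y-z_D|\le\lambda r,\ d(y)\ge r/\lambda\}.$$
If $y\in X_D(\lambda)$, then $d(y)/\lambda\le r\le\lambda d(y)$ and $D\subset B(y,(\lambda+3)r)$. So each point lies in $O(\lambda^{n+1})$ of the sets $X_D(\lambda)$.

We claim that there are a constant $C$ and polynomials $\pi_D$ of degree less than $k$ such that, for all $\lambda\ge1$,
$$\sum_{l\le k}r^{l-k}\int_{X_D(\lambda)}|\nabla^l(f-\pi_D)|\lesssim\lambda^C\int_{X_D(C\lambda)}g.\tag{10}$$

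Assume this for now. If $x\in Y_D\cap S_{j,v}$, then (3) gives $2^i\le2^j\le|v|/r$ and $x+2^{-j}v\in X_D(3\langle v\rangle)$. For given $D$ and $v$, there are $O(\langle v\rangle)$ such $j$. Using $\pi=\pi_D$ in (9), we obtain
$$\sum_D\int_{Y_D}|\nabla^kWf|\lesssim\sum_v\langle v\rangle^{-N+k+1+C}\sum_D\int_{X_D(3C\langle v\rangle)}g\lesssim\|g\|_1$$
for large $N$, as required.

*Proof of (10).* We use a chain argument as in [Jo]. For a ball $B$, let $\pi_B$ be the polynomial of degree less than $k$ with $\int_B\partial^\beta(f-\pi_B)=0$ for $|\beta|<k$. Poincaré's inequality gives
$$\|\nabla^l(f-\pi_B)\|_{L^1(B)}\lesssim(\operatorname{rad}B)^{k-l}\|\nabla^kf\|_{L^1(B)},\qquad l\le k.$$
By (C), choose $B(y_0,\kappa r)\subset\Omega\cap B(z_D,r)$, and set $\pi_D=\pi_{B(y_0,\kappa r/2)}$. With $C$ large, put
$$\rho=\frac{\varepsilon\kappa r}{8\lambda},\qquad[u]_y=\sum_{l\le k}\rho^{l-k}\|\nabla^lu\|_{L^1(B(y,\rho))},\qquad\mathcal I=\int_{X_D(C\lambda)}g.$$
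Poincaré's inequality gives $[f-\pi_D]_{y_0}\lesssim\lambda^k\mathcal I$. For polynomials of degree less than $k$,
$$[\pi]_y\lesssim\rho^{-k}\|\pi\|_{L^1(B(y,\rho/2))},\qquad[\pi]_y\lesssim(1+|y-y'|/\rho)^k[\pi]_{y'}.\tag{11}$$

The set $X_D(\lambda)$ is covered by $O(\lambda^{2n})$ balls $B(y,\rho)$ with $y\in X_D(\lambda)$. So it suffices to prove $[f-\pi_D]_y\lesssim\lambda^{4k+2}\mathcal I$ for each such $y$. Note that $|y-y_0|\le2\lambda r\lesssim\lambda^2\rho$.

Suppose first that $|y-y_0|\ge\delta$. Then $\rho^{-1}\lesssim\lambda^2$, so $[f]_y+[f]_{y_0}\lesssim\lambda^{2k}\mathcal I$. Hence $[\pi_D]_{y_0}\lesssim\lambda^{2k}\mathcal I$, and (11) gives $[\pi_D]_y\lesssim\lambda^{4k}\mathcal I$. The bound follows.

Otherwise, join $y_0$ to $y$ by a curve given by local uniformity. At a point of the curve at distance $t$ from the nearer endpoint,
$$d\ge\max(\kappa r/\lambda-t,\ \varepsilon t/2)\ge2\rho.$$
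Choose points $y_0,\dots,y_m=y$ on the curve with steps at most $\rho/2$ and $m\lesssim\lambda^2$. All the balls $B(y_a,\rho)$ lie in $X_D(C\lambda)$.

Put $\pi_a=\pi_{B(y_a,\rho)}$. Then $[f-\pi_a]_{y_a}\lesssim\mathcal I$. Since $B(y_a,\rho/2)\subset B(y_{a-1},\rho)$, the first inequality in (11) gives $[\pi_a-\pi_{a-1}]_{y_a}\lesssim\mathcal I$. Also $[\pi_0-\pi_D]_{y_0}\lesssim\lambda^k\mathcal I$. Move each of these differences to $y$ by the second inequality in (11), and sum. The result is $[f-\pi_D]_y\lesssim\lambda^{3k+2}\mathcal I$. $\square$

**Proof of parts 3 and 4 of Theorem 2.** For $f\in\mathcal S$, both $\mathcal Ef$ and $\mathcal E^*f$ are smooth, and $|\Gamma|=0$. We combine (7), the $L^p$ bounds, and Proposition 8 for each order up to $k$. On Schwartz functions, this shows:

- $\mathcal E$ and $\mathcal E^*$ are bounded in the $W^{k,\infty}$ norm;
- $\mathcal E$ is bounded in the $W^{k,1}$ norm if $\Omega_+$ is locally uniform;
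- $\mathcal E^*$ is bounded in the $W^{k,1}$ norm if $\Omega_-$ is locally uniform.

The space $\mathcal S$ is dense in $W^{k,1}$. Each $f\in W^{k,\infty}$ is an $\mathcal S'$-limit of test functions with norms $O(\|f\|_{W^{k,\infty}})$. Since $\mathcal E$ is continuous on $\mathcal S'$, the bounds for $\mathcal E$ extend to the full spaces. The bound on $C^k$ follows, because $C^k$ is the closure of $\bigcap_lW^{l,\infty}$ in $W^{k,\infty}$.

Since $W^{-k,\infty}=(W^{k,1})'$, the third statement gives the bound on $W^{-k,\infty}$.

Finally, $(W^{-k,1})'=W^{k,\infty}$. With the approximation just mentioned, this gives for $f\in\mathcal S$
$$\|\mathcal Ef\|_{W^{-k,1}}\lesssim\sup\{|\langle f,\mathcal E^*\phi\rangle|:\phi\in\mathcal S,\ \|\phi\|_{W^{k,\infty}}\le1\}\lesssim\|f\|_{W^{-k,1}}.$$
As $\mathcal S$ is dense in $W^{-k,1}$, Theorem 2 is proved. $\square$

## 7. Proof of Theorem 1

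Theorem 2 gives (a)⇒(b), and (b)⇒(c) holds because $H^s=F^s_{22}$.

Assume (c), and put $Tf=E(f|_\Omega)$. By interpolation and duality, $T$ and $T^*$ are bounded on $H^\sigma$ for $|\sigma|\le s$. Set
$$T_+=T,\qquad T_-=I-T^*,\qquad X_+=\Omega,\qquad X_-=\mathbb R^n\setminus\Omega.$$
Elements of $H^s$ are continuous. We claim that
$$T_\pm h=0\ \text{ if }h\in L^2\text{ vanishes on }X_\pm,\qquad T_\pm\phi=\phi\ \text{ on }\overline{X_\pm}\ \text{ for }\phi\in H^s.\tag{12}$$
This is clear for $T_+$. If $h$ vanishes on $X_-$, then $\langle T^*h,f\rangle=\langle h,Tf\rangle=\langle h,f\rangle$ for all $f\in L^2$, so $T_-h=0$. If $x\in X_-$, then $\delta_x\in H^{-s}$ vanishes on $\Omega$, so $T^*\phi(x)=\langle T\delta_x,\phi\rangle=0$. This proves (12).

For $r\le1$, let $\phi_{x,r}$ be a rescaled bump with values in $[0,1]$, supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. Then $\|\phi_{x,r}\|_{H^\sigma}\lesssim r^{n/2-\sigma}$ for $\sigma\ge0$.

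**Step 1: both sides have positive density.** (Compare the measure density theorem in [HKT].) Let $x\in\overline{X_\pm}$, $\phi=\phi_{x,r}$ and $\theta=n/(2s)<1$. By (12) and the Gagliardo–Nirenberg inequality,
$$1\le\|T_\pm\phi\|_\infty\lesssim\|T_\pm(1_{X_\pm}\phi)\|_2^{1-\theta}\|T_\pm\phi\|_{H^s}^\theta\lesssim\big(r^{-n}|X_\pm\cap B(x,r)|\big)^{(1-\theta)/2}.$$
Hence
$$|X_\pm\cap B(x,r)|\gtrsim r^n\qquad(x\in\overline{X_\pm},\ r\le1).\tag{13}$$

**Step 2: both sides contain balls.** Fix a sign, a point $z\in\Gamma$ and $R\le1$, and put $\phi=\phi_{z,R/2}$. Tile $\mathbb R^n$ by cubes of side $\gamma R$, where $\gamma<1/(2\sqrt n)$. Consider the tiles $Q$ that meet $\operatorname{supp}\phi$. They lie in $B(z,R)$.

Suppose that no such tile has its concentric ball of radius $\gamma R/4$ contained in $X_\pm$. Each of these balls then meets $X_\mp$, so (13) gives $|Q\cap X_\mp|\gtrsim|Q|$. Put
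$$u=\phi-\sum_Q\frac{\int_Q\phi}{|Q\cap X_\mp|}\,1_{Q\cap X_\mp}.$$
Then $|u|\lesssim1_{B(z,R)}$, and $T_\pm u=T_\pm\phi$ by (12).

The function $u$ has mean zero on every tile. Poincaré's inequality therefore gives $\|u\|_{H^{-1}}\lesssim\gamma R\|u\|_2$, and so $\|u\|_{H^{-1/2}}\lesssim(\gamma R)^{1/2}R^{n/2}$. Using (12), (13) and $s>1/2$, we find
$$R^n\lesssim\|T_\pm\phi\|_2^2\le\|T_\pm u\|_{H^{-1/2}}\|T_\pm\phi\|_{H^{1/2}}\lesssim\gamma^{1/2}R^n.$$
The constants do not depend on $z,R,\gamma$, so this is impossible for a small fixed $\gamma$.

Thus $X_\pm\cap B(z,R)$ contains an open ball of radius $\gamma R/4$. An open ball in $X_-$ lies in $\Omega_-$, so (C) holds. $\square$

## 8. The restrictions are needed

**The threshold in Theorem 1.** The set $\mathbb R^n\setminus\{0\}$ fails (C). For $\sigma\ge-n/2$, no nonzero element of $H^\sigma$ is supported at a point. So restriction is injective on these spaces, and its inverse is an extension operator bounded on all of them. Hence (c) with $0\le s\le n/2$ does not imply (a).

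**The endpoint spaces.** In $\mathbb R$, let
$$a_m=4^{-m^2},\qquad I_m=(-2a_m,-a_m),\qquad\Omega=(0,\infty)\cup\bigcup_{m\ge1}I_m.$$
This set satisfies (C). At $z=0$, note that $(-R,-R/8)$ meets at most one $\overline{I_m}$. At $z\in\partial I_m$, use the two adjacent intervals if $R\le4a_m$, and use $B(0,R/2)\subset B(z,R)$ otherwise.

**Proposition 9.** Let $E$ be any extension operator for this set that is bounded on $L^2$ and $H^1$. Then $E$ is unbounded on $W^{1,1}$. For $0<p<1$, the estimate
$$\|(Ef)'\|_p\lesssim\|f\|_{L^p(\Omega)}+\|f'\|_{L^p(\Omega)}$$
also fails. Both failures occur on restrictions of test functions.

*Proof.* The function $f_m=1_{I_1\cup\dots\cup I_m}$ on $\Omega$ is the restriction of a test function with $W^{1,1}$ norm $O(1)$ and $H^1$ norm $O(a_m^{-1/2})$. Since $Ef_m(0)=0$, we have $|Ef_m(x)|^2\lesssim|x|/a_m$. For $M>m$ we also have $\|E(f_M-f_m)\|_2^2\lesssim a_{m+1}$.

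Put $t=\sqrt{a_ma_{m+1}}$. The interval $(-2t,-t)$ lies between $I_m$ and $I_{m+1}$. The mean of $|Ef_M|^2$ over it is
$$O(t/a_m+a_{m+1}/t)=O(4^{-m}).$$
So there is a fixed $m_0$ such that, for $m_0\le m<M$, the function $|Ef_M|$ drops below $1/2$ between $I_m$ and $I_{m+1}$. It equals $1$ on both intervals. Hence $\|(Ef_M)'\|_1\ge M-m_0$, which is unbounded.

Now take $f=1_{I_m}$ and $g=(Ef)'$. Then $\|g\|_1\ge1$ and $\|g\|_2^2\lesssim a_m^{-1}$. Hölder's inequality $\|g\|_1^{2-p}\le\|g\|_p^p\,\|g\|_2^{2(1-p)}$ gives $\|g\|_p^p\gtrsim a_m^{1-p}$. But $\|f\|_{L^p(\Omega)}^p=a_m$, and $f'=0$ on $\Omega$. $\square$

Finally, the exterior $\Omega_-$ of this set also satisfies (C). Suppose a universal operator for $\Omega_-$ were bounded on $W^{-1,\infty}$. By (12) and duality, the associated operator $I-T^*$ would induce an extension operator for $\Omega$. It would be bounded on $L^2$ and $H^1$, and would satisfy the $W^{1,1}$ estimate on test functions. This contradicts Proposition 9.

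## References

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

[FJW] L. Frerick, E. Jordá, J. Wengenroth, *Whitney extension operators without loss of derivatives*, arXiv:1304.2928.

[GHS] H. F. Gonçalves, D. D. Haroske, L. Skrzypczak, *Limiting embeddings of Besov-type and Triebel–Lizorkin-type spaces on domains and an extension operator*, arXiv:2109.12015.

[HKT] P. Hajłasz, P. Koskela, H. Tuominen, *Sobolev embeddings, extensions and measure density condition*, J. Funct. Anal. 254 (2008), 1217–1234.

[Jo] P. W. Jones, *Quasiconformal mappings and extendability of functions in Sobolev spaces*, Acta Math. 147 (1981), 71–88.

[LY] H. Lu, L. Yao, *On Seeley-type universal extension operators for the upper half space*, arXiv:2211.15567.

[Ro] L. G. Rogers, *Degree-independent Sobolev extension on locally uniform domains*, J. Funct. Anal. 235 (2006), 619–665.

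[Ry] V. S. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999), 237–257.

[Se] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964), 625–626.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Tr] H. Triebel, *Function Spaces and Wavelets on Domains*, EMS Tracts in Mathematics 7, 2008.

[YSY] W. Yuan, W. Sickel, D. Yang, *Morrey and Campanato Meet Besov, Lizorkin and Triebel*, Lecture Notes in Mathematics 2005, Springer, 2010.

[ZHS] C. Zhuo, M. Hovemann, W. Sickel, *Complex interpolation of Lizorkin–Triebel–Morrey spaces on domains*, arXiv:2008.00256.
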